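\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\F{\mathbb F}\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\Ha{\mathcal H}\def\Pa{\mathcal P}
\def\la{\lambda}\def\ka{\kappa}\def\al{\alpha}\def\ph{\varphi}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Linearization coefficients]{On linearization coefficients related to
Grassmannians of non-integral dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F=\R,\C$ or $\mathbb H$. The spherical functions of the Grassmannian of
$q$-planes in $\F^{p+q}$ are Heckman--Opdam polynomials of type $BC_q$, which
make sense for every real $p\geq q$. R\"osler and Voit conjectured that their
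linearization coefficients are nonnegative for all $p\geq q$, or at least for
all $p\geq 2q-1$. We prove the second statement and disprove the first. We also
prove that the dual convolution of the corresponding hypergeometric functions is
positive for all real $p>2q-1$.
\end{abstract}
\maketitle

A classical problem about orthogonal polynomials asks when the product of two of
them is a nonnegative combination of the others. If so, the index set carries a
convolution of probability measures, and hence random walks and a Fourier
analysis. For Jacobi polynomials in one variable the problem was solved by Gasper
\cite{Ga}. Its continuous analogue for Jacobi functions was treated by
Flensted-Jensen and Koornwinder \cite{FJK}. In higher rank, positivity is known
whenever the polynomials are spherical functions. But this only accounts for a
discrete set of parameters.

We consider the three lines of parameters which pass through the Grassmannians.
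Fix the rank $q$ and let $d=\dim_\R\F\in\{1,2,4\}$. For real $p\geq q$ we give the
roots $e_i$, $2e_i$ and $e_i\pm e_j$ of $BC_q$ the multiplicities
\[
k_p=\Big(\frac{d(p-q)}2,\ \frac{d-1}2,\ \frac d2\Big).
\]
Let $R_\la$ be the Heckman--Opdam polynomials and $\ph_\la$ the hypergeometric
functions for $k_p$, both with value 1 at the identity. Write
$R_\la R_\mu=\sum_\nu c^\nu_{\la\mu}(p)R_\nu$. There are three natural questions:

(a) Are all $c^\nu_{\la\mu}(p)$ nonnegative for $p\geq 2q-1$?

(b) Are they nonnegative for all $p\geq q$?

(c) Is $\ph_\la\ph_\mu$, for real spectral parameters, an average of the functions
$\ph_\nu$ with respect to a probability measure?

\noindent R\"osler and Voit \cite{RV1} conjectured that (b), or at least (a), has
an affirmative answer. Positive product formulas in the \emph{space} variable were
found for $p>2q-1$ by R\"osler \cite{R} and by Remling and R\"osler \cite{RR}. Our
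questions concern the \emph{spectral} variable. Here, as far as we know, positivity
had only been established for integral $p$ and for $q=1$.

We show that the answer to (a) is yes, that the answer to (c) is yes for $p>2q-1$,
and that the answer to (b) is no for $\F=\R$ and every $q\geq3$.

The coefficients $c^\nu_{\la\mu}(p)$ are rational in $p$. An inequality cannot be
continued from the integers to the reals, but an identity can. We therefore look
for an identity which exhibits the coefficient as the mean of a square, taken over
the Gram matrix of at most $3q$ Gaussian vectors in $\F^{p+q}$. That Gram matrix
has a Wishart distribution, which exists for all real $p+q>3q-1$.

The first section collects facts about Hermitian matrices and shows that the
averages we need are rational in the dimension. The identity is proved in the
second section. It gives positivity as soon as
$p+q\geq\ell(\la)+\ell(\mu)+\ell(\nu)-1$, where $\ell$ counts nonzero parts
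(Theorem \ref{main}). In the third section we find negative coefficients in the
square of $R_\la$ for large rectangles $\la$ (Theorem \ref{negative}). Section 4
applies the method of Section 2 to Taylor coefficients and answers (c) (Theorem
\ref{dual}). The last section discusses the origin of the ideas and the parameters
which remain undecided.

\section{Averages which are rational in the dimension}

\subsection{Polynomials on Hermitian matrices}
Let $M_{n,m}$ be the space of $n\times m$ matrices over $\F$, let $U_n$ be the
unitary group of $\F^n$, and let $\Ha_m$ be the space of Hermitian $m\times m$
matrices. A polynomial on one of these spaces always means a polynomial in real
coordinates. By the first fundamental theorem of invariant theory, a polynomial on
$M_{n,m}$ which is invariant under $U_n$ is a polynomial in $x^*x$.

The following facts can be found in \cite{FK}, Chapters VII, XI and XVI. Let
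$\Delta_j(A)$ be the $j$-th leading principal minor of $A\in\Ha_m$, with the Moore
determinant for $\F=\mathbb H$. For a partition $\ka$ with at most $m$ parts put
\[
\Delta_\ka=\prod_j\Delta_j^{\ka_j-\ka_{j+1}},\qquad
[a]_\ka=\prod_j\Big(\frac{d(a-j+1)}2\Big)_{\ka_j},
\]
where $(c)_n=c(c+1)\cdots(c+n-1)$. The group $GL_m(\F)$ acts on $\Ha_m$ by
$A\mapsto g^*Ag$. The polynomials on $\Ha_m$ decompose into pairwise nonisomorphic,
absolutely irreducible modules $\Pa_\ka$, where $\Pa_\ka$ is generated by
$\Delta_\ka$. The average $\Phi_\ka$ of $\Delta_\ka$ over $U_m$ is the Jack
polynomial with parameter $2/d$ in the eigenvalues, normalized by $\Phi_\ka(1)=1$.

For real $a,b>m-1$, the Wishart distribution $W_m(a)$ on $\{A>0\}$ and the beta
distribution $B_m(a,b)$ on $\{0<A<1\}$ are the probability measures with densities
proportional to
\[
e^{-\tr A}(\det A)^{d(a-m+1)/2-1},\qquad
(\det A)^{d(a-m+1)/2-1}\det(1-A)^{d(b-m+1)/2-1}.
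\]
Gindikin's integrals say that for $f\in\Pa_\ka$
\begin{equation}\label{moments}
\int f\,dW_m(a)=[a]_\ka f(1),\qquad
\int f\,dB_m(a,b)=\frac{[a]_\ka}{[a+b]_\ka}f(1).
\end{equation}

We write $E$ for the expectation with respect to the Gaussian density proportional
to $e^{-\tr x^*x}$ on $M_{n,m}$. For $n\geq m$ the matrix $x^*x$ has distribution
$W_m(n)$. It follows that
\begin{equation}\label{gauss}
E\,f(x^*x)=[n]_\ka f(1),\qquad f\in\Pa_\ka .
\end{equation}
This also holds for $n<m$. Indeed, $x^*x$ is a sum of $n$ independent identically
distributed matrices, so both sides are polynomials in $n$.

\subsection{Averages over frames}
Let $S_n=\{b\in M_{n,q}:\ b^*b=1\}$ be the Stiefel manifold, with invariant
probability measure $db$.

\begin{lemma}\label{average}
Let $f$ be a polynomial on $M_{q,m}\times\Ha_m$. There is a polynomial
$f^\natural_n$ on $\Ha_m$, with coefficients which are rational functions of $n$,
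such that
\[
\int_{S_n}f(b^*x,x^*x)\,db=f^\natural_n(x^*x)
\]
for all integers $n\geq\max(m,q)$ and all $x\in M_{n,m}$.
\end{lemma}

$Proof.$ We may assume that $f$ only depends on its first argument $y$. As $db$ is
invariant under right multiplication by $U_q$, we may average $f$ over $U_q$. Then
$f(y)=g(y^*y)$ for a polynomial $g$ on $\Ha_m$ which does not depend on $n$.

For any such $g$, the integral of $g(x^*bb^*x)$ is invariant under $U_n$. So it
equals $(Tg)(x^*x)$ for a polynomial $Tg$, which is unique because $n\geq m$. The
map $T$ commutes with $GL_m(\F)$, and hence acts by a scalar on each $\Pa_\ka$. For
fixed $b$ and Gaussian $x$, the matrix $b^*x$ is Gaussian in $M_{q,m}$. Taking
expectations for $g=\Delta_\ka$, we see from \eqref{gauss} that the scalar is
$[q]_\ka/[n]_\ka$. \qed

\medskip
We shall call a polynomial whose coefficients are rational functions of $p$ a
\emph{rational family}. By linearity, Lemma \ref{average} turns rational families
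into rational families if $n=p$ or $n=p+q$.

\subsection{Jacobi polynomials}\label{jacobi}
Let $p\geq q$ be real, and let $\sigma_p$ be the distribution of the eigenvalues for
$B_q(q,p)$. It is the probability measure on $[0,1]^q$ with density proportional to
\[
\prod_i t_i^{d/2-1}(1-t_i)^{d(p-q+1)/2-1}\prod_{i<j}|t_i-t_j|^d .
\]
We order the partitions with at most $q$ parts by their partial sums, and denote by
$m_\la$ the monomial symmetric polynomials in $t_1,\dots,t_q$. We need two standard
properties of the Heckman--Opdam polynomials (see \cite{HS}, \cite{JC}, \cite{RR}).

(a) The $R_\la$ are real and pairwise orthogonal for $\sigma_p$. Each $R_\la$ is a
positive multiple of $m_\la$ plus lower terms, and $R_\la(1,\dots,1)=1$. Its
coefficients are rational functions of $p$ without poles in $[q,\infty)$.

(b) Let $p$ be an integer and $N=p+q$. For $u,b\in S_N$, let $R_\la(u,b)$ be the value
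of $R_\la$ at the eigenvalues of $u^*bb^*u$. For fixed $u$ these eigenvalues have
distribution $\sigma_p$. The functions $R_\la(\cdot,b)$ span an irreducible
$U_N$-module $V_\la$. The vectors of $V_\la$ fixed by the stabilizer of the column
space of $b$ are the multiples of $R_\la(\cdot,b)$.

By orthogonality, $c^\nu_{\la\mu}(p)$ is a positive multiple of
\[
I_{\la\mu\nu}(p)=\int R_\la R_\mu R_\nu\,d\sigma_p .
\]
It follows from (a) and \eqref{moments} that this is a rational function of $p$,
which is continuous on $[q,\infty)$.

\section{Positivity of linearization coefficients}

\subsection{Spherical functions as covariances}
We first write $R_\la(u,u')$ as a covariance, using only $\ell(\la)$ Gaussian vectors.

\begin{lemma}\label{covariance}
Let $\ell=\ell(\la)$. There is a nonzero real rational family $h_{\la,p}$ on
$\Ha_\ell\times\Ha_\ell$ with the following property. Let $p$ be a large integer and
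$N=p+q$. For $x\in M_{N,\ell}$ and $u\in S_N$ put
\[
H_\la(x,u)=h_{\la,p}\big(x^*uu^*x,\ x^*(1-uu^*)x\big).
\]
Then we have
\begin{equation}\label{cov}
E\,[H_\la(x,u)H_\la(x,u')]=\gamma_\la(p)R_\la(u,u'),
\end{equation}
where
\begin{equation}\label{gamma}
\gamma_\la(p)=\iint h_{\la,p}(A,B)^2\,dW_\ell(q)(A)\,dW_\ell(p)(B).
\end{equation}
\end{lemma}

$Proof.$ For the empty partition take $h_{\la,p}=1$. Otherwise define
\[
H_\la(x,u)=\int_{S_N}R_\la(u,b)\,\Delta_\la(x^*bb^*x)\,db .
\]
The integrand is a rational family in $b^*u$ and $b^*x$. We apply Lemma
\ref{average} to the matrix $(x,u)$ and use $u^*u=1$. This shows that $H_\la$ is a
rational family in $x^*x$ and $u^*x$. As $H_\la(x,uv)=H_\la(x,u)$ for $v\in U_q$, we
may average this family over $U_q$. It then becomes a rational family in $x^*x$ and
$x^*uu^*x$, which gives $h_{\la,p}$.

Let $x$ consist of the first $\ell$ columns of $u$. The polynomial $\Delta_\la$ on
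$\Ha_q$ only involves the upper left $\ell\times\ell$ block. Hence
$H_\la(x,u)=\int R_\la\Phi_\la\,d\sigma_p$. This is nonzero, since $\Phi_\la$ is a
nonzero multiple of $R_\la$ plus a combination of lower $R_\mu$. So the family is
nonzero.

By definition $H_\la(x,\cdot)$ lies in $V_\la$ for every $x$. So the left hand side
of \eqref{cov}, as a function of $u$, lies in $V_\la$. It is fixed by the stabilizer
of the column space of $u'$. By Section \ref{jacobi}(b), it is a multiple of
$R_\la(u,u')$. To find the factor we set $u=u'$. The matrices $x^*uu^*x$ and
$x^*(1-uu^*)x$ are independent, with distributions $W_\ell(q)$ and $W_\ell(p)$. This
gives \eqref{gamma}. \qed

\begin{corollary}\label{gammapos}
Formula \eqref{gamma} defines a rational function of the real variable $p\geq q$. It
is strictly positive outside a finite set.
\end{corollary}

$Proof.$ As $\ell\leq q\leq p$, both Wishart distributions exist and have positive
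densities on the open cone. Rationality follows from \eqref{moments}. The polynomial
$h_{\la,p}$ is defined and nonzero for all but finitely many $p$. \qed

\subsection{The basic identity}

\begin{proposition}\label{identity}
Let $m=\ell(\la)+\ell(\mu)+\ell(\nu)$. There is a real rational family $F_p$ on
$\Ha_m$ such that
\begin{equation}\label{square}
\gamma_\la(p)\gamma_\mu(p)\gamma_\nu(p)\,I_{\la\mu\nu}(p)=\int F_p^{\,2}\,dW_m(p+q)
\end{equation}
for all but finitely many real $p\geq q$ with $p+q>m-1$.
\end{proposition}

$Proof.$ Let first $p$ be a large integer. Split $x\in M_{N,m}$ into blocks
$x_1,x_2,x_3$ with $\ell(\la),\ell(\mu),\ell(\nu)$ columns. By Lemma \ref{average}
there is a rational family $F_p$ such that
\[
F_p(x^*x)=\int_{S_N}H_\la(x_1,u)H_\mu(x_2,u)H_\nu(x_3,u)\,du .
\]
We write the square of this as a double integral and take the expectation. The three
blocks are independent. So we obtain from \eqref{cov} that
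\[
E\,F_p(x^*x)^2=\gamma_\la\gamma_\mu\gamma_\nu
\iint R_\la(u,u')R_\mu(u,u')R_\nu(u,u')\,du\,du' .
\]
This is \eqref{square}. By \eqref{moments}, each side of \eqref{square} is given by
one rational function of $p$ on the whole range in the statement. The two functions
agree at all large integers, so they coincide. \qed

\begin{theorem}\label{main}
Let $\F=\R,\C$ or $\mathbb H$, and let $p\geq q$ be real. Then
\[
c^\nu_{\la\mu}(p)\geq0\qquad\text{whenever}\qquad
p+q\geq\ell(\la)+\ell(\mu)+\ell(\nu)-1 .
\]
In particular, all linearization coefficients are nonnegative for $p\geq2q-1$.
\end{theorem}

$Proof.$ By Proposition \ref{identity} and Corollary \ref{gammapos}, we have
$I_{\la\mu\nu}(p)\geq0$ on the given closed half line, apart from finitely many
points. These are covered by continuity. The last statement follows because each
partition has at most $q$ parts. \qed

\begin{corollary}
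(a) For $p\geq2q-1$ the rule
$\delta_\la*\delta_\mu=\sum_\nu c^\nu_{\la\mu}(p)\delta_\nu$ makes the set of
partitions with at most $q$ parts a commutative discrete hypergroup.

(b) Let $p\geq q$. If $\ell(\la)+\ell(\mu)\leq p+1$, then all coefficients of
$R_\la R_\mu$ are nonnegative.
\end{corollary}

$Proof.$ Evaluation at $(1,\dots,1)$ shows that the coefficients sum to 1.
Associativity and commutativity are inherited from polynomials. By orthogonality,
the empty partition occurs in $R_\la R_\mu$ exactly if $\la=\mu$. This proves (a).
Part (b) follows from $\ell(\nu)\leq q$. \qed

\begin{remark}
The calculation for integral $p$ involves up to $5q$ vectors, namely the columns of
$u$, $u'$ and $x$. We do not need their joint distribution for real $p$. The frames
are integrated out algebraically, and only the Gram matrix of $x$ has to carry a
positive measure.
\end{remark}

\section{Negative coefficients for $p$ close to $q$}

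In this section $\F=\R$ and $p=q+2c$. So the roots $e_i$ have multiplicity $c$, the
roots $e_i\pm e_j$ have multiplicity $1/2$, and the long roots drop out.

\subsection{Large rectangles}
Let $J_\ka$ be the monic zonal polynomial in $z_1,\dots,z_q$, a positive multiple of
$\Phi_\ka$. We define numbers $b_\ka$ by the expansion of the formal power series
\[
f=\prod_i(1-z_i)^{-c}\prod_{i<j}(1-z_iz_j)^{-1/2}=\sum_\ka b_\ka J_\ka .
\]
For an integer $a\geq\ka_1$ we write $\la(a,\ka)=(a-\ka_q,\dots,a-\ka_1)$.

\begin{lemma}\label{limit}
If $b_\ka<0$, then the coefficient of $R_{\la(2a,\ka)}$ in $R_{(a,\dots,a)}^2$ is
negative for all large $a$.
\end{lemma}

$Proof.$ Substitute $t_i=(2+z_i+z_i^{-1})/4$, and let $P_\la$ be the positive
multiple of $R_\la$ in which $z^\la$ has coefficient 1. Put
$D_i=z_i\partial/\partial z_i$, $D_\al=\sum\al_iD_i$ and $D=\sum D_i$. By \cite{HS},
$P_\la$ is an eigenfunction of
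\[
L=\sum_iD_i^2+\sum_{\al>0}k_\al\frac{z^\al+1}{z^\al-1}D_\al
\]
with eigenvalue $\langle\la,\la+\sum_{\al>0}k_\al\al\rangle$.

The function $Q_{a,\ka}=(z_1\cdots z_q)^aP_{\la(a,\ka)}$ is a symmetric polynomial in
$z$. Its homogeneous part of lowest degree is $m_\ka(z)$ plus terms which are lower in
the dominance order. Multiplication by $(z_1\cdots z_q)^a$ replaces $D_i$ by $D_i-a$.
Moreover, we have $Df/f=\sum_{\al>0}k_\al|\al|z^\al/(1-z^\al)$, where
$|\al|=\sum\al_i$. So the eigenvalue equation becomes
\begin{equation}\label{recursion}
\Big(D-|\ka|-\frac{Df}f\Big)Q_{a,\ka}=\frac1{2a}(L-\epsilon_\ka)Q_{a,\ka},
\end{equation}
with a constant $\epsilon_\ka$ which does not depend on $a$.

The operator $L$ acts on symmetric power series and does not lower degrees. Up to a
multiple of $D$, its degree preserving part is
\[
\sum_iD_i^2+\frac12\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(D_i-D_j),
\]
which is the operator defining the zonal polynomials. Hence the lowest part of
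$Q_{a,\ka}$ is $J_\ka$. For $n>|\ka|$, the part of degree $n$ enters the degree $n$
component of \eqref{recursion} through an operator $n-|\ka|+O(1/a)$ on a fixed
finite-dimensional space. It follows by induction on $n$ that $Q_{a,\ka}$ converges
coefficientwise for $a\to\infty$. The limit has lowest part $J_\ka$ and is killed by
the operator on the left of \eqref{recursion}. So it equals $fJ_\ka$.

Now write $Q_{a,\emptyset}^2=\sum_\ka b_\ka(a)Q_{2a,\ka}$. By induction on $|\ka|$,
each $b_\ka(a)$ converges, and the limits satisfy
$f^2=\sum_\ka b_\ka(\infty)fJ_\ka$. Hence $b_\ka(a)\to b_\ka$. \qed

\subsection{A calculation in three variables}
Zonal polynomials are stable under setting variables equal to 0. So for
$\ell(\ka)\leq3$, the number $b_\ka$ is the same polynomial in $c$ for all $q\geq3$,
and we may calculate it for $q=3$.

We extend $\Phi_\mu$ to all weakly decreasing $\mu\in\Z^3$ by
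$\Phi_{\mu+(1,1,1)}=e_3\Phi_\mu$, where $e_j$ now denotes the elementary symmetric
polynomial. These functions are orthogonal for the probability measure on the torus
$|z_i|=1$ with density proportional to $\prod_{i<j}|z_i-z_j|$. We pair a power
series with $\Phi_\mu$ by using its homogeneous part of the same degree.

We need two known formulas. The first is the binomial formula of Faraut and
Kor\'anyi (\cite{FK}, Chapter XII),
\begin{equation}\label{binomial}
\Big\langle\prod_i(1-z_i)^{-c},\Phi_\mu\Big\rangle=
\frac{(c)_{\mu_1}(c-\frac12)_{\mu_2}(c-1)_{\mu_3}}
{(2)_{\mu_1}(\frac32)_{\mu_2}(1)_{\mu_3}}\qquad\text{for }\mu_3\geq0 ,
\end{equation}
with value 0 for $\mu_3<0$. The second is the Pieri rule (\cite{Ma}, Chapter VI),
\begin{equation}\label{pieri}
\Big(\sum_iz_i^{\pm1}\Big)\Phi_\mu=\sum_i\prod_{l\neq i}
\Big(1\pm\frac1{2(\mu_i-\mu_l)+l-i}\Big)\Phi_{\mu\pm\varepsilon_i},
\end{equation}
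where $\varepsilon_i$ is the $i$-th unit vector.

\begin{lemma}\label{derivative}
Let $\ka=(m+1,m,m-1)$. For large $m$, the polynomial $b_\ka$ vanishes at $c=0$ and
has a negative derivative there.
\end{lemma}

$Proof.$ We have $J_\ka=e_3^m\theta$, where $\theta=e_1\bar e_1-3/2$ is real on the
torus. For $c=1/2$ only one-row partitions survive in \eqref{binomial}. Their
coefficients can be read off by setting all variables equal. Applying this to the
variables $e_3/z_i$ gives
\[
\prod_{i<l}(1-z_iz_l)^{-1/2}=\sum_{j\geq0}g_j\,e_3^j\,\overline{\Phi}_{(j,0,0)},
\qquad g_j=\frac{(3/2)_j}{j!}.
\]
So $b_\ka$ is a positive constant times
\begin{equation}\label{pairing}
\langle f,J_\ka\rangle=\sum_jg_j
\Big\langle\prod_i(1-z_i)^{-c},\ e_3^{m-j}\,\theta\,\Phi_{(j,0,0)}\Big\rangle .
\end{equation}
By \eqref{pieri}, the product $\theta\Phi_{(j,0,0)}$ is a combination of at most four
functions $\Phi_\tau$. The following table lists them, together with the limits of
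their coefficients for $j\to\infty$.
\[
\begin{array}{c|cccc}
\tau&(j,0,0)&(j+1,0,-1)&(j-1,1,0)&(j,1,-1)\\ \hline
\text{limit}&1+\frac43-\frac32=\frac56&2&2&\frac83\\
\tau_2-\tau_3&0&1&1&2
\end{array}
\]
Thus \eqref{pairing} involves the weights $\mu=\tau+(m-j)(1,1,1)$, all of which
satisfy $|\mu_1-m|\leq1$. For $m\geq2$, expression \eqref{binomial} therefore vanishes
at $c=0$. Its derivative there is
\[
\frac{(-1)^{\mu_3}}{\mu_1(\mu_1+1)(1-4\mu_2^2)}\qquad\text{if }\mu_3\in\{0,1\},
\]
and 0 otherwise. So each column of the table contributes two terms to the derivative
of \eqref{pairing}, both with $m-2\leq j\leq m$. For these $j$ we have $g_j/g_m\to1$.
Put
\[
T(v)=\frac1{1-4v^2}-\frac1{1-4(v+1)^2},
\]
so that $T(0)=4/3$, $T(1)=-4/15$ and $T(2)=-4/105$. Then the derivative of
\eqref{pairing} at $c=0$, multiplied by $m^2/g_m$, converges to
\[
\frac56T(0)+4T(1)+\frac83T(2)=\frac{10}9-\frac{16}{15}-\frac{32}{315}=-\frac2{35}.
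\]
This proves the claim. \qed

\begin{theorem}\label{negative}
Let $\F=\R$. There exists $\epsilon>0$ such that for every $q\geq3$ and every $p$
with $q<p<q+\epsilon$, some linearization coefficient $c^\nu_{\la\la}(p)$ is negative.
\end{theorem}

$Proof.$ Fix $\ka$ as in Lemma \ref{derivative}. Then $b_\ka<0$ for all small $c>0$,
independently of $q\geq3$. Now apply Lemma \ref{limit}. \qed

\section{The dual convolution of hypergeometric functions}

\subsection{Known formulas}\label{known}
Let $\F$ be arbitrary again, and let $p>2q-1$. We use the normalization of
\cite{R} and \cite{RV2}, in which the roots are doubled and
$\ph_\la(t)=F(i\la,k_p;t)$ for $\la,t\in\R^q$. These functions are real, real analytic
and invariant under signed permutations of $t$. We put
\[
\rho_j=\frac{d(p+q+2-2j)}2-1>0,\qquad 1\leq j\leq q .
\]
If $X\in M_{q,q}$ has singular values $\cosh t_1,\dots,\cosh t_q$, we write
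$\psi[X]=\psi(t)$ for any invariant function $\psi$. We identify $t$ with a diagonal
matrix.

Let $\beta_p$ be the probability measure on $\{w\in M_{q,q}:w^*w<1\}$ with density
proportional to $\det(1-w^*w)^{d(p-2q+1)/2-1}$. For integral $p$ it is the distribution
of $b_1^*b_2$ for independent $b_1,b_2\in S_p$ (see \cite{R}). It is invariant under
$U_q$ on both sides, and $w^*w$ has distribution $B_q(q,p-q)$. Averaging over $U_q$ and
using \eqref{moments}, we see that its moments are rational in $p$, without poles for
$p>2q-1$.

For invertible $y\in M_{q,q}$ define
\[
e_\la(y)=\prod_{j=1}^q
\Big(\frac{\Delta_j(y^*y)}{\Delta_{j-1}(y^*y)}\Big)^{-(\rho_j+i\la_j)/2}.
\]
We shall use the following results, where $dv$ is the Haar measure of $U_q$. For
$\F=\R$ it makes no difference in (a) and (b) whether $O(q)$ or $SO(q)$ is used.

(a) By \cite{RV2}, we have
$\ph_\la(t)=\iint e_\la(\cosh t\;v-\sinh t\;w)\,dv\,d\beta_p(w)$.

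(b) By \cite{R}, the formula
\[
(\delta_s*\delta_t)(\psi)=
\iint\psi[\cosh s\;v\cosh t-\sinh s\;w\sinh t]\,dv\,d\beta_p(w)
\]
defines a commutative hypergroup on the chamber
$C=\{t_1\geq\dots\geq t_q\geq0\}$. The $\ph_\la$ are multiplicative for it. Its Haar
measure $\omega$ is the Heckman--Opdam weight, whose density is
$O(e^{2\langle\rho,t\rangle})$.

(c) By \cite{Op}, the transform $\hat g(\nu)=\int g\,\ph_\nu\,d\omega$ extends to a
unitary map from $L^2(C,\omega)$ onto $L^2(C,\pi)$. The Plancherel measure $\pi$ has
support $C$.

(d) By \cite{Sch}, there is a constant $M$ such that
$|\ph_\la(t)|\leq M(1+|t|)^Me^{-\langle\rho,t\rangle}$ for $\la\in\R^q$ and $t\in C$.

(e) Let $p$ be an integer. For $\xi=(s,b,u)$ and $\xi'=(t,b',u')$ in
$\R^q\times S_p\times U_q$, and $\eta=(b_1,v_1)$ in $S_p\times U_q$, put
\begin{align*}
[\xi,\xi']&=\cosh s\;u^*u'\cosh t-\sinh s\;b^*b'\sinh t,\\
[\xi,\eta]&=\cosh s\;u^*v_1-\sinh s\;b^*b_1 .
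\end{align*}
Then
\begin{equation}\label{poisson}
\ph_\la\big[[\xi,\xi']\big]=\int e_\la([\xi,\eta])\,\overline{e_\la([\xi',\eta])}\,d\eta .
\end{equation}
This is the symmetry formula for spherical functions (\cite{He}, Chapter III, Theorem
1.1) on the noncompact Grassmannian. Here $\xi$ stands for the frame
$(b\sinh s,u\cosh s)$ in $\F^p\oplus\F^q$ and $\eta$ for an isotropic frame. The
brackets are the matrices of their indefinite inner products.

\subsection{A positive definite kernel}
Fix $\la,\mu\in\R^q$, and put
\[
K_p(s,t)=(\delta_s*\delta_t)(\ph_\la\ph_\mu),\qquad s,t\in\R^q .
\]
Being analytic and invariant, $\ph_\la(t)$ is an analytic function of the elementary
symmetric polynomials in the $\sinh^2t_j$. So $\ph_\la[X]$ is an analytic function of
the coefficients of the characteristic polynomial of $X^*X-1$. It follows from (b)
that $K_p$ is real analytic on $\R^q\times\R^q$. We write its Taylor series at the
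origin as $\sum K_{\al,\al'}(p)s^\al t^{\al'}$.

By (a), the Taylor coefficients of $\ph_\la$ and $\ph_\mu$ are integrals, with respect
to $dv\,d\beta_p$, of polynomials in $v$, $w$ and $p$. Together with (b), this shows
that each $K_{\al,\al'}(p)$ is rational in $p$, without poles for $p>2q-1$.

\begin{proposition}\label{taylor}
For $p>2q-1$ the matrix $(K_{\al,\al'}(p))$ is positive semidefinite.
\end{proposition}

$Proof.$ Let first $p$ be a large integer. For $\eta_i=(b_i,v_i)$ and $\xi=(s,b,u)$
define
\[
G(s;\eta_1,\eta_2)=\iint e_\la([\xi,\eta_1])\,e_\mu([\xi,\eta_2])\,db\,du .
\]
We multiply the formulas \eqref{poisson} for $\la$ and $\mu$, and integrate over
$b,u,b',u'$. The result is
\[
K_p(s,t)=\iint G(s;\eta_1,\eta_2)\,\overline{G(t;\eta_1,\eta_2)}\,d\eta_1\,d\eta_2 .
\]
For $s=0$ the matrices $[\xi,\eta_i]$ are unitary, so all minors occurring in $e_\la$
and $e_\mu$ equal 1. Hence the coefficient of $s^\al$ in the integrand of $G$ is a
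polynomial in $b^*b_1$, $b^*b_2$, $u$, $v_1$, $v_2$ and $p$. We integrate over $u$, and
apply Lemma \ref{average} with $x=(b_1,b_2)$. This shows that the coefficient of
$s^\al$ in $G$ is a rational family $G_{\al,p}$ in $w=b_1^*b_2$, $v_1$ and $v_2$. Thus
\[
K_{\al,\al'}(p)=\iiint G_{\al,p}\,\overline{G_{\al',p}}\;d\beta_p(w)\,dv_1\,dv_2 .
\]
Both sides are rational in the real variable $p>2q-1$. So any given finite principal
submatrix is a Gram matrix for all but finitely many such $p$. The claim follows by
continuity. \qed

\medskip
The next lemma is well known. We include the short proof.

\begin{lemma}\label{spread}
Let $K$ be real analytic on $\R^q\times\R^q$. If the matrix of its Taylor coefficients
at the origin is positive semidefinite, then $K$ is a positive semidefinite kernel.
\end{lemma}

$Proof.$ Given $r>0$, choose an open rectangle $U\subset\C$, symmetric about the real
axis and containing $[-r,r]$, such that $K$ extends holomorphically to $U^{2q}$. Let
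$\chi$ be the conformal map of the unit disc onto $U$ with $\chi(0)=0$ and
$\chi'(0)>0$. It has real Taylor coefficients. Substituting $\chi$ in all variables
changes the Taylor matrix by a real triangular congruence, so the matrix stays positive
semidefinite. The new series converges on the whole polydisc. Its square partial sums
are positive semidefinite kernels on $(-1,1)^q$. Hence $K$ is positive semidefinite on
$[-r,r]^q$. \qed

\subsection{The product formula}

\begin{theorem}\label{dual}
Let $p>2q-1$ be real and $\la,\mu,\nu\in\R^q$. Then
\[
a(\la,\mu,\nu)=\int_C\ph_\la\ph_\mu\ph_\nu\,d\omega\ \geq\ 0 .
\]
Moreover, $a(\la,\mu,\nu)\,d\pi(\nu)$ is a probability measure on $C$, and
\[
\ph_\la(t)\ph_\mu(t)=\int_C\ph_\nu(t)\,a(\la,\mu,\nu)\,d\pi(\nu).
\]
\end{theorem}

$Proof.$ Let $\psi=\ph_\la\ph_\mu$. By Section \ref{known}(d) and $\rho_j>0$, the
function $\psi$ lies in $L^2(C,\omega)$. For the same reason, the integral defining
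$\hat\psi=a(\la,\mu,\cdot)$ converges absolutely to a bounded continuous function.

Let $g\in C_c(C)$. The hypergroup convolution $g*\bar g$ lies in $C_c(C)$ and has
transform $|\hat g|^2$. Using Proposition \ref{taylor}, Lemma \ref{spread} and the
Plancherel formula, we obtain
\begin{equation}\label{bochner}
0\leq\iint K_p(s,t)g(s)\overline{g(t)}\,d\omega(s)\,d\omega(t)
=\int\psi\cdot(g*\bar g)\,d\omega=\int\hat\psi\,|\hat g|^2\,d\pi .
\end{equation}
The functions $\hat g$ are dense in $L^2(C,\pi)$. Hence $\hat\psi\geq0$.

Now choose $g_n\geq0$ with integral 1 and with supports shrinking to the origin. Then
$\hat g_n\to1$ pointwise, and the double integral in \eqref{bochner} tends to
$K_p(0,0)=1$. By Fatou's lemma, $\hat\psi$ is integrable. So the inversion formula for
$\psi$ holds almost everywhere, and then everywhere by continuity. Setting $t=0$ shows
that the total mass is 1. \qed

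\section{Conclusions and open questions}

\subsection{Historical context}
Writing a triple product of spherical functions as a squared norm is an old idea. It is
the usual proof of the Krein condition for association schemes, see \cite{CGS}.
Koornwinder \cite{Ko} showed that in one variable a positive addition formula can take
the place of the group, and this was also the method of \cite{FJK}. Our argument does
not need an explicit addition formula, since the rationality of the squared function is
enough. Treating the dimension as a variable in invariant theory goes back to Brauer's
algebras \cite{Br}. The range of dimensions for which Gram matrices still have a
positive distribution was determined by Gindikin, see \cite{FK}, Chapter VII. Continuation
in $p$ from the Grassmannians was introduced for product formulas by R\"osler \cite{R},
who used Carlson's theorem. The recursion in Lemma \ref{limit} is a parabolic version of
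the one which defines the Harish-Chandra series.

\subsection{The remaining parameters}
Theorems \ref{main} and \ref{negative} decide both versions of the conjecture in
\cite{RV1}. They do not determine the exact set of $p$ for which all coefficients are
nonnegative. This set is closed. It contains the integers $p\geq q$ and the half line
$[2q-1,\infty)$. For $\F=\R$ and $q\geq3$ it has $q$ as an isolated point. We do not know
which of the other non-integral values between $q$ and $2q-1$ belong to it. In
particular, we have no negative coefficient for $\F=\C$, for $\F=\mathbb H$, or for $q=2$.

\end{document}
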